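\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ri}{\mathrm i}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\Uin}{U^{\rm in}}
\newcommand{\cp}{\operatorname{cap}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Bubble meta-screens without periodicity or flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At its Minnaert frequency, a periodic array of small bubbles makes a flat sound-soft wall reflect plane waves like a sound-hard one. We prove that neither the lattice nor the flat wall is needed. Consider any well-separated layer of bubbles of size and spacing $\e$ around any smooth obstacle. Two electrostatic problems give a tuning rule under which the Dirichlet condition turns into a Neumann condition, or into any prescribed smooth passive impedance condition, for all incident waves at once. No dissipation and no statistical assumption is required. The error is $O(\e)$ away from the wall. With one boundary layer factor, it is $O(\e|\log\e|^2)$ uniformly up to the wall. With a single gas and arbitrarily prescribed centers, a sound-hard screen is obtained by choosing the radii alone.
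\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification: 35B27, 35J05, 35C20.}

\section{Introduction}

This article is concerned with the way a thin layer of gas bubbles changes the boundary condition of the wall behind it. Bubbles resonate at wavelengths far larger than their size, so even a very thin layer can have an effect of order one. With losses, it can absorb almost all the incoming energy~\cite{Leroy}.

\medskip

Ammari, Fitzpatrick, Gontier, Lee and Zhang~\cite{AFGLZ} analyzed this effect for a plane wave, a flat Dirichlet wall, and one bubble in each cell of a lattice of size $\e$. For a density contrast $\mu\e^2$, they found a resonant window $\mu=\mu_M+O(\e)$, in which their expansion of the field above the bubbles has an error $O(\e)$. At $\mu=\mu_M$ the limiting condition is of Neumann type. The closest later work is by Ammari, Gao and Vrabac~\cite{AGV}, who allow several lossy resonators per cell and derive an impedance condition from the periodic capacitance matrix. Nonlinear screens are studied in~\cite{AG,Pham}. In all these works the screen is flat and periodic, and the analysis takes place in one microscopic cell.

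\medskip

Bubbles on curved surfaces were treated by Ammari, Challa, Choudhury and Sini~\cite{ACCS}, without periodicity, and in the time domain by Mukherjee and Sini~\cite{MS}. These results give transmission conditions in the absence of a wall. They rest on point-scatterer approximations, for which the bubbles must be much smaller than their mutual distances. Error estimates for non-periodic but non-resonant perforations along a surface, under geometric assumptions close to ours, are proved in~\cite{BCD,BM}.

\medskip

We keep the dense, resonant regime of~\cite{AFGLZ} and remove the lattice. There are then about $\e^{1-d}$ strongly coupled resonators and no cell problem. The layer contributes two terms of size $1/\e$ to the energy. These have to cancel, and the far field of the resulting collective mode has to be uniform along the wall although the bubbles are not.

\medskip

Our main result, Theorem~\ref{th:main}, is that both requirements can be met for \emph{every} well-separated arrangement without large holes, on \emph{every} smooth obstacle. The error away from the wall is $O(\e)$, as in the periodic case. The field is also described uniformly between and inside the bubbles, a region which the estimate of~\cite{AFGLZ} leaves out. Theorem~\ref{th:radii} shows that spherical bubbles of a single gas suffice to obtain a sound-hard screen.

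\medskip

Several ingredients are classical. Dividing the unknown by a positive solution is the ground state factorization, used in periodic homogenization in~\cite{Va}. For squeezed Schr\"odinger potentials, it is known that a zero-energy resonance can remove a Dirichlet condition~\cite{Seba,Go}. We also use Aubin--Nitsche duality and a large-scale gradient bound in the spirit of~\cite{AL}. The new points are the choice of charges~\eqref{eq:phi} and the identity~\eqref{eq:wronskian}, which replaces the cell problem.

\medskip

Section~\ref{sec:statement} describes the screens and states the results. Section~\ref{sec:proof} contains the proof of the main theorem. In Section~\ref{sec:illustrations} we construct screens with one gas and return to the periodic case.

\section{Statement of the problem}\label{sec:statement}

Let $d\in\{2,3\}$ and fix the wave number $k>0$ of the liquid. The liquid and the bubbles fill a domain $E$ with boundary $\Sigma$. We treat two geometries together.
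\begin{itemize}
\item \emph{Obstacle.} $E$ is the connected exterior of a bounded $C^\infty$ domain, and $S$ is a sphere enclosing that domain.
\item \emph{Grating.} $E=\{x_d>0\}$ and $S=\{x_d=1\}$. The screen is periodic with respect to a lattice $\Lambda\subset\R^{d-1}$ which does not shrink with $\e$. Waves are quasi-periodic with a fixed quasi-momentum, static quantities are periodic, and sums and integrals are taken over one period.
\end{itemize}
We write $\Omega$ for the region between $\Sigma$ and $S$, and $t(x):=\operatorname{dist}(x,\Sigma)$. The unit normal $n$ points into the liquid on $\Sigma$ and towards infinity on $S$.

\medskip

Fix a constant $L\ge1$ and a finite list of reference shapes, which are bounded smooth domains with connected boundary. The bubbles $D_j\subset E$, with union $D$ and outer normal $\nu$, satisfy the following assumptions.
\begin{itemize}
\item[(A1)] Each $D_j$ is similar to a reference shape, with ratio in $[\e/L,L\e]$.
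\item[(A2)] $\operatorname{dist}(D_i,D_j)\ge\e/L$ for $i\ne j$, and $\e/L\le t\le L\e$ on $D$.
\item[(A3)] We are given measurable functions $\chi_j\ge0$ on $\Sigma$ with $\sum_j\chi_j=1$, such that $\chi_j$ is supported within distance $L\e$ of $D_j$ and $m_j:=\int_\Sigma\chi_j\ge\e^{d-1}/L$.
\end{itemize}
Assumption (A3) only excludes large holes. Indeed, suppose that every point of $\Sigma$ is within distance $L\e$ of a bubble. Dividing the indicator functions of the sets $\{y\in\Sigma:\operatorname{dist}(y,D_j)<2L\e\}$ by their sum then gives (A3) with a larger $L$.

\medskip

Let $\rho,\kappa$ be the density and bulk modulus of the liquid, and $\rho_j,\kappa_j$ those of $D_j$. We work in the Minnaert scaling:
\begin{itemize}
\item[(A4)] $\delta_j:=\rho_j/\rho\in(0,L\e^2]$, and $b_j:=\kappa/\kappa_j\in\mathbb C$ satisfies $|b_j|\le L\e^{-2}$.
\end{itemize}
The incident wave $\Uin$ is any solution of $(\Delta+k^2)\Uin=0$ in $\R^d$ with $|\Uin|\le1$ within distance $1$ of $\Omega$. The total field solves
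\begin{equation}\label{eq:scattering}
\left\{\begin{aligned}
&(\Delta+k^2)U^\e=0 \ \text{ in } E\setminus\overline D,\qquad (\Delta+k^2\delta_jb_j)U^\e=0\ \text{ in } D_j,\\
&U^\e|_+=U^\e|_-,\qquad \p_\nu U^\e|_-=\delta_j\,\p_\nu U^\e|_+\quad\text{on }\p D_j,\\
&U^\e=0\ \text{ on }\Sigma,\qquad U^\e-\Uin\ \text{ is outgoing},
\end{aligned}\right.
\end{equation}
where $+$ and $-$ denote outer and inner traces. Given a bounded function $q$ on $\Sigma$ with $\Im q\le0$, we compare $U^\e$ with the solution of
\begin{equation}\label{eq:limit}
(\Delta+k^2)U_q=0\ \text{ in }E,\qquad \p_nU_q=qU_q\ \text{ on }\Sigma,\qquad U_q-\Uin\ \text{ is outgoing}.
\end{equation}
We call $q$ \emph{admissible} if~\eqref{eq:limit} is uniquely solvable. For an obstacle this is always so, by Rellich's lemma. For a grating, $q=0$ is admissible unless a Rayleigh mode is grazing.

\medskip

We now define the tuning. Let $\cH$ be the space of functions $v\in H^1(\Omega)$ that vanish on $\Sigma$ and equal a constant $v_j$ on each $D_j$. A \emph{potential} is an element of $\cH$ that is harmonic in $\Omega\setminus\overline D$. Its \emph{charges} are $Q_j(v):=-\int_{\p D_j}\p_\nu v|_+$, so that
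\begin{equation}\label{eq:potential}
\int_\Omega\nabla v\cdot\nabla\xi=\sum_jQ_j(v)\,\xi_j+\int_S\xi\,\p_nv\qquad\text{for all }\xi\in\cH .
\end{equation}
There is exactly one potential with given charges and given normal derivative on $S$.

Let $h_0$ be harmonic in $\Omega$, with $h_0=0$ on $\Sigma$ and $\p_nh_0=1$ on $S$. By Hopf's lemma, $\gamma:=\p_nh_0|_\Sigma$ is positive. We define two potentials $h$ and $\phi$ by
\begin{align}
&Q_j(h)=0, &&\p_nh=1\ \text{ on }S,\label{eq:h}\\
&Q_j(\phi)=f_j:=\frac1{h_j}\int_\Sigma\gamma\chi_j, &&\p_n\phi=0\ \text{ on }S.\label{eq:phi}
\end{align}
The number $h_j$ is an effective height of $D_j$. Lemma~\ref{lem:bounds} shows that $h_j$ and $\phi_j$ are positive. We set $\phi=1$ in $E\setminus\overline\Omega$. These objects depend neither on the frequency nor on the gas. The \emph{detunings} of the bubbles and of the screen are
\begin{equation}\label{eq:qj}
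q_j:=\frac{f_j\phi_j-k^2b_j|D_j|\phi_j^2}{m_j},\qquad q^\e:=\sum_jq_j\chi_j .
\end{equation}
We say that the screen is \emph{tuned to $q$} if
\begin{equation}\label{eq:tuned}
\max_j|q_j|\le L\qquad\text{and}\qquad\Big|\int_\Sigma(q^\e-q)v\Big|\le L\e\|v\|_{W^{1,1}(\Sigma)}\quad\text{for all }v\in W^{1,1}(\Sigma).
\end{equation}

\begin{theorem}\label{th:main}
Let $q\in C^\infty(\Sigma)$ be admissible and let $t_0>0$. There are $\e_0,C>0$ with the following property. For $\e\le\e_0$ and every screen that satisfies {\rm(A1)--(A4)} and is tuned to $q$, problem~\eqref{eq:scattering} has a unique solution, and
\begin{align}
\|U^\e-U_q\|_{W^{1,\infty}(E\cap\{t>t_0\})}&\le C\e,\label{eq:far}\\
\|U^\e-\phi\,U_q\|_{L^\infty(E)}&\le C\e|\log\e|^2.\label{eq:near}
\end{align}
The boundary layer factor satisfies $|\phi-1|\le C\e/(\e+t)$. The constants do not depend on $\Uin$, and they depend on the screen only through $L$ and the reference shapes.
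\end{theorem}

Every geometry satisfying (A1)--(A3) can be tuned to every such $q$. Let $y_j\in\Sigma$ be a point closest to $D_j$, and choose
\begin{equation}\label{eq:rule}
b_j=\frac{f_j\phi_j-m_jq(y_j)}{k^2|D_j|\phi_j^2}.
\end{equation}
Then $q_j=q(y_j)$, so~\eqref{eq:tuned} holds after enlarging $L$. By Lemma~\ref{lem:bounds}, $\Re b_j$ is positive and of order $\e^{-2}$, and $\Im b_j\ge0$.

For real $q$ we may instead fix the gas, as in~\cite{AFGLZ}, and adjust the sizes.

\begin{theorem}\label{th:radii}
Let all bubbles contain one gas, with contrast $\delta_j=\mu\e^2$ and wave number $k_b$, where $k_b^2>6\mu>0$. Let $q$ be real, smooth and admissible. There are $s_0,\e_0>0$ such that the following holds for $\e\le\e_0$. Let $x_j\in E$ be any points such that $|x_i-x_j|\ge5\e$ for $i\ne j$, $3\e\le t(x_j)\le L\e$, and each point of $\Sigma$ is within distance $L\e$ of some $x_j$. Then there are $s_j\in[s_0,1]$ such that the screen $D_j=B(x_j,s_j\e)$ satisfies~\eqref{eq:far} and~\eqref{eq:near} for all incident waves, with $C$ independent of $\e$ and of the points. For $q=0$, the coated wall is therefore sound-hard up to $O(\e)$.
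\end{theorem}

The condition $k_b^2>6\mu$ says that the centers leave room for bubbles of resonant size. The next result shows that the detunings determine the limit even when~\eqref{eq:tuned} fails.

\begin{proposition}\label{prop:limits}
Consider a sequence of screens satisfying {\rm(A1)--(A4)}, with $\e\to0$. In both cases below,~\eqref{eq:scattering} is uniquely solvable for small $\e$.
\begin{itemize}
\item[(i)] If $\max_j|q_j|\le L$ and $q^\e\to q$ weakly-$*$ in $L^\infty(\Sigma)$, with $q$ admissible, then $U^\e\to U_q$ in $L^2(\Omega)$.
\item[(ii)] If $\min_j\Re q_j\to+\infty$, then $U^\e$ tends in $L^2(\Omega)$ to the field of the bare sound-soft wall.
\end{itemize}
\end{proposition}

\begin{remark}
For a grating and $\Uin=e^{-\ri(\bar k\cdot\bar x+k_dx_d)}$ with $k_d>0$, the choice $q=-\ri k_d$ gives $U_q=\Uin$. With~\eqref{eq:rule}, the whole reflected field is then $O(\e)$ away from the wall. Super-absorption is thus possible for every arrangement.
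\end{remark}

\begin{remark}
Theorem~\ref{th:main} concerns the window of the lowest collective resonance. For periodic screens and plane waves, \cite{AFGLZ} also gives an expansion outside that window, and~\cite{AGV} also treats the higher resonances. We do not extend these two statements, and we do not claim that the logarithms in~\eqref{eq:near} are optimal.
\end{remark}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Throughout, $\e$ is small, $c$ and $C$ are positive constants independent of $\e$ and of the arrangement, and $A\asymp B$ means $cB\le A\le CB$. We fix a small $t_1>0$ such that normal coordinates $(y,t)\in\Sigma\times[0,4t_1]$ are valid and stay away from $S$. We set
\[
\theta:=\frac\e{\e+t},\qquad\text{so that}\qquad\int_\Omega\theta^2\le\int_\Omega\theta^{3/2}\le C\e .
\]
For a function $v$ on $\Omega$, we denote by $v_j$ its mean over $D_j$.

\subsection{Local inequalities and Green's functions}

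We call \emph{envelopes} any domains $K_j\supset D_j$ with $\operatorname{dist}(D_j,\p K_j)\ge c\e$ that satisfy (A1)--(A2), possibly with other shapes and another $L$. Slightly thickening the reference shapes produces envelopes.

For each $j$, choose a cylinder $O_j\supset K_j$ in normal coordinates, of diameter at most $C_0\e$, whose base is a geodesic ball of $\Sigma$ containing $\operatorname{supp}\chi_j$. These cylinders have bounded overlap and lie in the layer $\cL:=\{t\le C_0\e\}$, on which $\theta\ge c$. Since $|D_j|\ge c|O_j|$, the rescaled Poincar\'e and trace inequalities give
\begin{equation}\label{eq:poincare}
\int_\Sigma\chi_j|v-v_j|+\frac1\e\int_{O_j}|v-v_j|\le C\int_{O_j}|\nabla v|,\qquad\int_{\p D_j}|v-v_j|\le C\int_{D_j}|\nabla v| .
\end{equation}
Take cut-off functions $\zeta_j\in C_c^\infty(K_j;[0,1])$, equal to $1$ on $D_j$, with $|\nabla\zeta_j|\le C/\e$, and set
\[
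Iv:=v+\sum_j\zeta_j(v_j-v),\qquad v^\sharp(x):=\sup_{\Omega\cap B(x,C_0\e)}\big(|v|+|\nabla v|\big).
\]
Then $Iv=v_j$ on $D_j$, $Iv=v$ outside the envelopes, and
\begin{equation}\label{eq:I}
\int_\Omega|\nabla(Iv-v)|\le C\int_\cL|\nabla v|,\qquad|Iv|+|\nabla Iv|\le Cv^\sharp,\qquad\|\nabla Iv\|_\infty\le C\|\nabla v\|_\infty .
\end{equation}

We use the classical bounds for the Green function of a uniquely solvable second order elliptic boundary problem with smooth data~\cite{Kr}: for $x\ne y$ in $\overline\Omega$,
\begin{equation}\label{eq:green}
|G(x,y)|\le C|x-y|^{1-d},\qquad|\p_x^\alpha\p_y^\beta G(x,y)|\le C_{\alpha\beta}|x-y|^{2-d-|\alpha|-|\beta|}\quad(|\alpha|+|\beta|\ge1).
\end{equation}
The first bound is deliberately crude. We apply them only to problems without bubbles, namely the Laplacian with a Dirichlet condition on $\Sigma$ and a Neumann condition on $S$, and the adjoint of~\eqref{eq:limit}. In the second case, $G$ differs by a smooth kernel from the Green function of a larger truncated domain with an absorbing outer boundary.

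\subsection{Electrostatic potentials}

Let $p_j$ be harmonic in $K_j\setminus\overline{D_j}$, equal to $1$ on $\p D_j$ and to $0$ on $\p K_j$. We set $\cp_j:=\int|\nabla p_j|^2$ and $r:=h-h_0$.

\begin{lemma}\label{lem:bounds}
\begin{itemize}
\item[(i)] We have
\[
h_j\asymp\e,\qquad f_j\asymp\e^{d-2},\qquad c\min_i\cp_i\le f_j/\phi_j\le\cp_j .
\]
Here the constants depend only on $\Omega$, on the shapes and constants of the envelopes, and on the constants in $m_j\asymp\e^{d-1}$. They do not depend on the size of $D_j$ inside $K_j$.
\item[(ii)] In $\Omega$ we have $\phi\asymp\min(1,t/\e)$, $|r|\le C\e$ and $|\nabla r|+\e|\nabla\phi|\le C\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
We use three facts. First, a potential with non-negative charges and $\p_nv\ge0$ on $S$ is non-negative: take its negative part as $\xi$ in~\eqref{eq:potential}.

Second, Green's formula with $p_j$ gives, for every potential $v$,
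\begin{equation}\label{eq:charge}
Q_j(v)=\cp_j\Big(v_j-\int_{\p K_j}v\,d\pi_j\Big),
\end{equation}
where $\pi_j$ is the probability measure with density $|\nabla p_j|/\cp_j$.

Third, fix a small $\eta>0$ such that $t>2\eta\e$ on the envelopes, and fix $M$. A non-negative harmonic function on $\Omega\setminus\overline D$ takes comparable values at any two points of $\{\eta\e\le t\le M\e\}\setminus\bigcup K_j$ at distance at most $M\e$. To see this, join them by a path of length $O(\e)$ in $\{t\ge\eta\e\}$. It meets a bounded number of envelopes. Replace each crossing by a path on the connected surface $\p K_j$. The new path has length $O(\e)$ and stays at distance at least $c\e$ from $D\cup\Sigma$, so Harnack's inequality applies along it.

\medskip

(i) Let $P$ be the potential equal to $1$ on $D$, with $\p_nP=0$ on $S$. Since $h_0\asymp t$, the maximum principle gives $0\le P\le\min(1,Ch_0/\e)$. Hence $1-P\ge1/2$ on $\{t=\eta\e\}$ if $\eta$ is small. By Harnack's inequality, $1-P\ge c$ on each $\p K_j$, and~\eqref{eq:charge} gives $Q_j(P)\asymp\cp_j$.

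Let $\tilde h$ be the potential equal to $0$ on $D$, with $\p_n\tilde h=1$ on $S$. The maximum principle gives $\tilde h\ge0$ and $0\le h_0-\tilde h\le C\e$. Thus $\tilde h\asymp\e$ on $\{t=M\e\}$ for a large fixed $M$, and therefore on each $\p K_j$. By~\eqref{eq:charge},
\[
Q_j(h-\tilde h)=-Q_j(\tilde h)\asymp\e\cp_j\asymp\e\,Q_j(P).
\]
The first fact now yields $h-\tilde h\asymp\e P$. It follows that $h_j\asymp\e$, $f_j\asymp\e^{d-2}$ and $|r|\le C\e$. In the same way, $0\le\phi\le C\e^{d-2}P/\min_i\cp_i$, which gives the lower bound on $f_j/\phi_j$. Finally,~\eqref{eq:charge} and $\phi\ge0$ give $f_j\le\cp_j\phi_j$.

\medskip

(ii) By (A1), $\cp_j\asymp\e^{d-2}$, so the first fact gives $\phi\asymp P$. The functions $P$, $\phi$ and $h/\e$ are bounded on $\{t\le3C_0\e\}$ and constant on $\Sigma$ and on each $\p D_j$. By the rescaled Schauder estimates, their gradients are $O(1/\e)$ on $\{t\le2C_0\e\}$. Outside $\cL$, the functions $\phi$ and $r/\e$ are bounded and harmonic, with zero normal derivative on $S$. This proves the gradient bounds.

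In particular $P\ge1/2$ on sufficiently thin envelopes. Harnack's inequality for these envelopes and (A3) give $P\ge c$ on $\{\eta\e\le t\le C_0\e\}$. The maximum principle then gives $P\ge c$ above this set and $P\ge ch_0/\e$ below it.
\end{proof}

From now on the envelopes and $\eta$ are fixed. The next lemma is the reason for the choice~\eqref{eq:phi}.

\begin{lemma}\label{lem:profile}
We have $|\phi-1|\le C\theta$, and $\|\phi-1\|_{C^1(\overline\Omega\cap\{t\ge t_0\})}\le C_{t_0}\e$ for each $t_0>0$. Moreover,
\begin{equation}\label{eq:weak}
\Big|\int_\Omega F(\phi-1)\Big|\le C\e\|F\|_{C^2(\overline\Omega)}\qquad\text{for all }F\in C^2(\overline\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ solve $-\Delta\psi=F$, with $\psi=0$ on $\Sigma$ and $\p_n\psi=0$ on $S$, and set $g:=\psi/h_0$. Near $\Sigma$,
\begin{equation}\label{eq:g}
g(y,t)=\frac t{h_0}\int_0^1\p_t\psi(y,\tau t)\,d\tau ,
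\end{equation}
and $t/h_0$ is smooth. Hence $\|g\|_{C^2}\le C\|\psi\|_{C^3}\le C\|F\|_{C^2}$, and $\int_\Sigma\gamma g=\int_\Sigma\p_n\psi=\int_\Omega F$.

Set $Z:=h\nabla\phi-\phi\nabla h$ and $Z_0:=h_0\nabla\phi-\phi\nabla h_0$. Use~\eqref{eq:potential} for $\phi$ with $\xi=h\,Ig$ and for $h$ with $\xi=\phi\,Ig$, and subtract. Then test the equation of $\psi=h_0g$ with $\phi$ and that of $h_0$ with $\phi g$, and subtract. This gives
\[
\int_\Omega Z\cdot\nabla Ig=\sum_jf_jh_jg_j-\int_S\phi g,\qquad\int_\Omega Z_0\cdot\nabla g=\int_\Omega F\phi-\int_S\phi g .
\]
Since $f_jh_j=\int_\Sigma\gamma\chi_j$, we obtain
\begin{equation}\label{eq:wronskian}
\int_\Omega F(\phi-1)=\sum_j\int_\Sigma\gamma\chi_j(g_j-g)+\int_\cL Z\cdot\nabla(g-Ig)+\int_\Omega(\phi\nabla r-r\nabla\phi)\cdot\nabla g .
\end{equation}
By Lemma~\ref{lem:bounds}, $|Z|\le C$ on $\cL$. By~\eqref{eq:poincare} and~\eqref{eq:I}, the first two terms are therefore bounded by $C\int_\cL|\nabla g|$. Lemma~\ref{lem:bounds} also bounds the third term, and we get
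\begin{equation}\label{eq:first}
\Big|\int_\Omega F(\phi-1)\Big|\le C\int_\Omega\theta|\nabla g| .
\end{equation}

Let $s:=t(x)\in[2C_0\e,t_1]$, and let $F$ be a standard radial mollifier supported in $B(x,s/2)$. By the mean value property, $\int F(\phi-1)=\phi(x)-1$. Put $\lambda:=s+|\cdot-x|$. By~\eqref{eq:green}, $|\nabla^l\psi|\le C\lambda^{2-d-l}$ for $1\le l\le3$. The same holds for $l=0$, as one sees by integrating $\nabla\psi$ from $\Sigma$ along a path of length $O(\lambda)$ on which $\lambda$ stays comparable to its final value. Using~\eqref{eq:g} where $t\le\min(\lambda/2,t_1)$, and $h_0\ge c\lambda$ elsewhere, we find $|\nabla^lg|\le C\lambda^{1-d-l}$ for $l\le2$. Integrating first in the tangential variables gives
\begin{equation}\label{eq:gint}
\int_\Omega\theta^p|\nabla g|\le C\int_0^\infty\frac{\theta^p\,dt}{s+t}\quad(p=1,\tfrac32),\qquad\int_\Omega|\Delta g|+\int_S|\nabla g|\le\frac Cs .
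\end{equation}
The one-dimensional integral is at most $C(\e/s)^{1/2}$ for $p=1$, and at most $C\e/s$ for $p=3/2$. Thus~\eqref{eq:first} gives $|\phi-1|\le C\theta^{1/2}$ for $2C_0\e\le t\le t_1$. This bound is trivial for smaller $t$, and it extends to larger $t$ by the maximum principle.

We now return to the last term of~\eqref{eq:wronskian} and write
\[
\phi\nabla r-r\nabla\phi=2(\phi-1)\nabla r+\nabla\big(r(2-\phi)\big).
\]
The first part is $O(\theta^{3/2})$. We integrate the second by parts, noting that $r(2-\phi)$ is $O(\e)$ and vanishes on $\Sigma$. For every $F$ this yields
\[
\Big|\int_\Omega F(\phi-1)\Big|\le C\int_\Omega\theta^{3/2}|\nabla g|+C\e\Big(\int_\Omega|\Delta g|+\int_S|\nabla g|\Big),
\]
which proves~\eqref{eq:weak}. For the mollifier,~\eqref{eq:gint} gives $|\phi(x)-1|\le C\e/s$, and $|\phi-1|\le C\theta$ follows as before. The $C^1$ bound is then a consequence of the Schauder estimates.
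\end{proof}

\subsection{Equivalent formulation}

Let $T:H^{1/2}(S)\to H^{-1/2}(S)$ be the outgoing Dirichlet-to-Neumann map, and let $(\cdot,\cdot)_S$ be the sesquilinear duality on $S$. The map $T$ is bounded and $\Re(Tv,v)_S\le0$. For a sphere see~\cite[Lemma 3.3]{MeS}; for a grating this is read off the Rayleigh series.

Set $a=1/\delta_j$ and $b=b_j$ in $D_j$, and $a=b=1$ elsewhere. Let $V:=\{u\in H^1(\Omega):u|_\Sigma=0\}$ and $J:=\p_n\Uin-T\Uin$. Problem~\eqref{eq:scattering} amounts to finding $U^\e\in V$ such that
\[
\mathcal A_\e(U^\e,v):=\int_\Omega\big(a\nabla U^\e\cdot\nabla\bar v-k^2bU^\e\bar v\big)-(TU^\e,v)_S=(J,v)_S\qquad\text{for all }v\in V .
\]
This problem is Fredholm of index zero. Likewise,~\eqref{eq:limit} reads $\cB_q(U_q,z)=(J,z)_S$ for all $z\in H^1(\Omega)$, where
\[
\cB_q(w,z):=\int_\Omega\big(\nabla w\cdot\nabla\bar z-k^2w\bar z\big)+\int_\Sigma qw\bar z-(Tw,z)_S .
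\]

We factor out $\phi$ by setting $W:=\{u/\phi:u\in V\}$ and $\cB_\e(w,z):=\mathcal A_\e(\phi w,\phi z)$. Since $\phi$ is Lipschitz and vanishes on $\Sigma$, the space $W$ contains all of $H^1(\Omega)$. For $w\in W$, define $\hat w\in H^1(\Omega)$ by $\hat w=w$ for $t\ge\eta\e$ and $\hat w(y,t)=w(y,2\eta\e-t)$ for $t<\eta\e$. We write
\[
\langle w\rangle:=|w|+|\hat w|,\qquad[w]:=\sqrt a\,\phi|\nabla w|+|\nabla\hat w|+\langle w\rangle,\qquad\|w\|_\e:=\|[w]\|_{L^2(\Omega)} .
\]
By Hardy's inequality, $\|w\|_\e$ is equivalent to $\|\phi w\|_{H^1}$ for each fixed $\e$. Since $w-\hat w$ vanishes at $t=\eta\e$, we also have, on almost every normal line,
\begin{equation}\label{eq:hardy}
\int_0^{\eta\e}|w-\hat w|^2dt\le4\int_0^{\eta\e}t^2|\p_t(w-\hat w)|^2dt\le C\e^2\int_0^{2\eta\e}\phi^2|\nabla w|^2dt .
\end{equation}
Note that $|\nabla w|\le C\e[w]$ on $D$ by (A4). Also, $[Iv]\le Cv^\sharp$ for $v\in C^1(\overline\Omega)$, because $\nabla Iv=0$ on $D$.

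\begin{lemma}\label{lem:form}
For $w,z\in W$,
\begin{equation}\label{eq:form}
\cB_\e(w,z)=\int_\Omega a\phi^2\nabla w\cdot\nabla\bar z-k^2\int_{\Omega\setminus D}\phi^2w\bar z+\sum_jm_jq_j(w\bar z)_j+\cN(w\bar z)-(T\phi w,\phi z)_S,
\end{equation}
where $|\cN(p)|\le C\e^{-1}\int_D|\nabla p|$. If $\max_j|q_j|\le L$, then
\begin{gather}
\Big|\cB_\e(w,z)+(T\phi w,\phi z)_S-\int_\Omega a\phi^2\nabla w\cdot\nabla\bar z\Big|\le C\int_\Omega\big(\langle w\rangle[z]+[w]\langle z\rangle\big),\label{eq:lower}\\
c\|w\|_\e^2\le\Re\cB_\e(w,w)+C\|\hat w\|_{L^2}^2 .\label{eq:garding}
\end{gather}
If instead $\Re q_j\ge\tau\ge0$ for all $j$, then~\eqref{eq:garding} holds with $\tau\sum_jm_j|w_j|^2$ added to its left side.
\end{lemma}

\begin{proof}
By density we may assume that $w$ and $z$ vanish near $\Sigma$. Put $p=w\bar z$ and $\sigma=-\p_\nu\phi|_+$. We have
\[
\nabla(\phi w)\cdot\nabla(\phi\bar z)=\phi^2\nabla w\cdot\nabla\bar z+\nabla\phi\cdot\nabla(\phi p).
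\]
The last term vanishes in $D$, and its integral is $\sum_j\phi_j\int_{\p D_j}\sigma p$. Since $\int_{\p D_j}\sigma=f_j$, definition~\eqref{eq:qj} gives
\[
\phi_j\int_{\p D_j}\sigma p-k^2b_j\phi_j^2\int_{D_j}p=m_jq_j(p)_j+\phi_j\int_{\p D_j}\sigma\big(p-(p)_j\big).
\]
Let $\cN(p)$ be the sum of the last terms. Its bound follows from $|\sigma|\le C/\e$ and~\eqref{eq:poincare}. This proves~\eqref{eq:form}.

Next, $|\cN(w\bar z)|\le C\int_D(|w|[z]+[w]|z|)$. Integration along normal lines gives
\[
\sum_jm_j|(w\bar z)_j|\le\frac C\e\int_\cL|\hat w\hat z|\le C\|\hat w\bar{\hat z}\|_{W^{1,1}(\Omega)},
\]
and~\eqref{eq:lower} follows. By~\eqref{eq:hardy},
\[
\|\langle w\rangle\|_{L^2}\le2\|\hat w\|_{L^2}+C\e\|w\|_\e,\qquad\|w\|_\e^2\le C\int_\Omega a\phi^2|\nabla w|^2+C\|\hat w\|_{L^2}^2 .
\]
The sign of $\Re T$ and Young's inequality now give~\eqref{eq:garding}. For the last statement, keep the sum in~\eqref{eq:form} and use $(|w|^2)_j\ge|w_j|^2$.
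\end{proof}

The two terms of size $1/\e$ have cancelled, and we can compare $\cB_\e$ with the Robin form.

\begin{lemma}\label{lem:compare}
Assume that $\max_j|q_j|\le L$. For $w\in C^1(\overline\Omega)$ and $z\in W$,
\begin{equation}\label{eq:compare1}
|\cB_\e(Iw,z)-\cB_{q^\e}(w,\hat z)|\le C\int_\Omega\theta\,w^\sharp[z]+C\e\|w\|_{H^{1/2}(S)}\|z\|_{H^{1/2}(S)},
\end{equation}
and the same bound holds for $|\cB_\e(z,Iw)-\cB_{q^\e}(\hat z,w)|$. For $w,z\in C^3(\overline\Omega)$,
\begin{equation}\label{eq:compare2}
|\cB_\e(Iw,Iz)-\cB_{q^\e}(w,z)|\le C\e\|w\|_{C^3}\|z\|_{C^3}.
\end{equation}
If the screen is tuned to $q$, these estimates also hold with $q$ in place of $q^\e$.
\end{lemma}

\begin{proof}
We compare~\eqref{eq:form} with $\cB_{q^\e}$ term by term. On $\cL$, all volume integrands are $O(w^\sharp[z])$, because $\nabla Iw=0$ on $D$. Outside $\cL$ we have $Iw=w$ and $\hat z=z$, and the integrands differ only by the factor $\phi^2=1+O(\theta)$. Next, $(Iw\,\bar z)_j=w_j\bar z_j$, and~\eqref{eq:poincare} gives
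\[
\int_\Sigma\chi_j|w_j\bar z_j-w\bar{\hat z}|\le\int_\Sigma\chi_j\big(|w_j-w||z_j|+|w||z_j-\hat z|\big)\le C\int_{O_j}w^\sharp[z].
\]
Also $|\cN(Iw\,\bar z)|\le C\int_Dw^\sharp[z]$. The terms on $S$ are handled by $\|\phi-1\|_{C^1(S)}\le C\e$. This proves~\eqref{eq:compare1}, and the argument is symmetric in the two entries.

In~\eqref{eq:compare2} the term $\cN$ vanishes, and the contributions of $\cL$, $\Sigma$ and $S$ are $O(\e)$. Up to another $O(\e)$, what remains is
\[
\int_\Omega(\phi^2-1)F=2\int_\Omega(\phi-1)F+\int_\Omega(\phi-1)^2F,\qquad F:=\nabla w\cdot\nabla\bar z-k^2w\bar z .
\]
This is $O(\e)$ by Lemma~\ref{lem:profile}.

Finally, let $v\in W^{1,1}(\Omega)$. Apply~\eqref{eq:tuned} to $v(\cdot,t)$, bound $v(\cdot,t)-v(\cdot,0)$ by the integral of $|\p_tv|$, and average over $0<t<\e$. This gives
\[
\Big|\int_\Sigma(q^\e-q)v\Big|\le C\int_{\{t<\e\}}\big(|v|+|\nabla v|\big).
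\]
Taking $v=w\bar{\hat z}$, its conjugate, or $v=w\bar z$ proves the last statement.
\end{proof}

\begin{lemma}\label{lem:stable}
Under the assumptions of Theorem~\ref{th:main}, or of either case of Proposition~\ref{prop:limits}, we have for small $\e$
\[
\|w\|_\e\le C\sup_{\|z\|_\e\le1}|\cB_\e(w,z)|\qquad\text{for all }w\in W .
\]
In particular,~\eqref{eq:scattering} is uniquely solvable.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:stable} and of Proposition~\ref{prop:limits}]
Any sequence of screens tuned to $q$, with $\e\to0$, falls under case (i). It therefore suffices to consider sequences as in the proposition.

Let $w^\e\in W$ be such that $\|w^\e\|_\e$ and the norm of $\cB_\e(w^\e,\cdot)$ are bounded. Along a subsequence, $\hat w^\e$ converges to some $w$ weakly in $H^1(\Omega)$, and strongly in $L^2(\Omega)$ and $L^2(\Sigma)$. In case (i), Lemma~\ref{lem:compare} and $\|\theta\|_{L^2}\to0$ give
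\begin{equation}\label{eq:pass}
\cB_\e(w^\e,Iz)\longrightarrow\cB_q(w,z)\qquad\text{for all }z\in C^\infty(\overline\Omega).
\end{equation}
In case (ii), Lemma~\ref{lem:form} gives $\sum_jm_j|w^\e_j|^2\to0$, so $w=0$ on $\Sigma$ by~\eqref{eq:poincare}. Moreover,~\eqref{eq:pass} still holds when $z$ vanishes near $\Sigma$, since the detunings then play no role.

If the lemma failed, we could take $\|w^\e\|_\e=1$ and $\cB_\e(w^\e,\cdot)\to0$. The limit $w$ would solve the homogeneous Robin or Dirichlet problem, so $w=0$. This contradicts~\eqref{eq:garding}.

We can now take $w^\e=U^\e/\phi$, for which $\cB_\e(w^\e,z)=(J,\phi z)_S$. By~\eqref{eq:pass}, every limit $w$ is the Robin field in case (i) and the Dirichlet field in case (ii). By~\eqref{eq:hardy} and Lemma~\ref{lem:profile}, $U^\e=\phi w^\e\to w$ in $L^2(\Omega)$.
\end{proof}

In this argument $k$, $q$ and the quasi-momentum may also converge along the sequence. The constants in Theorem~\ref{th:main} are therefore locally uniform in these parameters.

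\subsection{Macroscopic scattered field}

Assume from now on that the screen is tuned to $q$. The field $U_q$ is bounded in $C^3(\overline\Omega)$. The error $e:=U^\e/\phi-IU_q$ satisfies
\begin{equation}\label{eq:error}
\cB_\e(e,z)=(J,(\phi-1)z)_S+\cB_q(U_q,z')-\cB_\e(IU_q,z)
\end{equation}
for all $z\in W$ and all $z'\in H^1(\Omega)$ with $z'=z$ on $S$. With $z'=\hat z$, Lemma~\ref{lem:compare} gives
\begin{equation}\label{eq:residual}
|\cB_\e(e,z)|\le C\int_\Omega\theta[z]+C\e\|z\|_{H^{1/2}(S)} .
\end{equation}
By Lemma~\ref{lem:stable}, it follows that $\|e\|_\e\le C\e^{1/2}$.

\medskip

\noindent\textbf{$\bullet$ Proof of~\eqref{eq:far}.}
For bounded $F$, let $z$ solve the adjoint problem $\cB_q(v,z)=\int_\Omega v\bar F$ for all $v\in H^1(\Omega)$. Then
\begin{equation}\label{eq:duality}
\int_\Omega\hat e\bar F=\big(\cB_q(\hat e,z)-\cB_\e(e,Iz)\big)+\cB_\e(e,Iz).
\end{equation}
Let $F$ be smooth and supported in a fixed compact subset of $\Omega$, so that $\|z\|_{C^3}\le C\|F\|_{C^2}$. By Lemma~\ref{lem:compare}, the first term is bounded by $C\e^{1/2}\|e\|_\e\|z\|_{C^1}$. By~\eqref{eq:error} and~\eqref{eq:compare2}, the second is bounded by $C\e\|z\|_{C^3}$. On the support of $F$ we have $U^\e-U_q=e+(\phi-1)(e+U_q)$ and $\phi-1=O(\e)$. Hence
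\[
\Big|\int_\Omega(U^\e-U_q)\bar F\Big|\le C\e\|F\|_{C^2}.
\]
The function $U^\e-U_q$ solves the Helmholtz equation outside $\cL$. By interior regularity, it is $O(\e)$, with all its derivatives, on compact subsets of $\Omega$. It is outgoing, so Green's representation formula, or the Rayleigh series, extends the bound to $\{t>t_0\}$. \qed

\subsection{Microscopic scattered field}

We first show that the energy of $e$ does not concentrate. Let $s:=M\e$, with $M\ge10C_0$ and $s\le t_1/10$. For $x\in\Omega$, set
\[
B_l:=\Omega\cap B(x,ls),\qquad|v|_l:=\Big(s^{-d}\int_{B_l}|v|^2\Big)^{1/2},\qquad X:=\sup_{x\in\Omega}\big|[e]\big|_1<\infty .
\]

\begin{lemma}\label{lem:local}
There is a fixed $M$ such that, for small $\e$, we have $X\le C$, and $|e|_3\le C\e|\log\e|^2$ whenever $t(x)\le t_1$.
\end{lemma}

\begin{proof}
Until $M$ is chosen, the constants do not depend on it. If $t(x)>t_1$, then $|[e]|_1\le C$ by~\eqref{eq:far} and Lemma~\ref{lem:profile}. Let $t(x)\le t_1$. The set $B_4$ is then star-shaped with respect to a ball of radius $s$, so the Poincar\'e and Nash inequalities hold on it with uniform constants. A covering argument gives $|[e]|_4\le CX$. Let $e_*$ be the mean of $\hat e$ over $B_4$.

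\medskip

\noindent\textbf{$\bullet$ Mean and oscillation.}
Let $F$ be supported in $B_4$ with $|F|\le s^{-d}$, and put $\lambda:=s+|\cdot-x|$. The adjoint solution $z$ belongs to $C^1(\overline\Omega)$. By~\eqref{eq:green}, $z^\sharp\le C\lambda^{1-d}$, and $z^\sharp\le Cs\lambda^{-d}$ if $\int F=0$. In particular $z$ is bounded in $C^1(S)$. From~\eqref{eq:duality}, Lemma~\ref{lem:compare} and~\eqref{eq:residual} we get
\begin{equation}\label{eq:dual2}
\Big|\int_\Omega\hat e\bar F\Big|\le C\int_\Omega\theta\,(1+[e])\,z^\sharp+C\e .
\end{equation}
Cover $\Omega$ by balls of radius $s$ with bounded overlap. On each ball, $\lambda$ and $s+t$ are comparable to constants, and the mean of $\theta^2$ is at most $C\e/(s+t)$. We apply the Cauchy--Schwarz inequality on each ball, and use
\[
\int_\Omega\frac{\lambda^{1-d}}{(s+t)^{1/2}}\le C,\qquad\int_\Omega\frac{\lambda^{-d}}{(s+t)^{1/2}}\le C\int_0^\infty\frac{(s+t)^{-1/2}\,dt}{s+|t-t(x)|}\le Cs^{-1/2}.
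\]
The last bound is H\"older's inequality with exponents $4$ and $4/3$. Taking $F$ constant on $B_4$, and then arbitrary with mean zero, we obtain
\[
|e_*|\le C\e^{1/2}(1+X),\qquad s^{-d}\int_{B_4}|\hat e-e_*|\le CsM^{-1/2}(1+X).
\]
Nash's inequality bounds $|\hat e-e_*|_4$ by $C(sX)^{d/(d+2)}$ times the last mean to the power $2/(d+2)$. Put $v:=e-e_*$. Since $d\le3$, and $|e-\hat e|_3\le C\e X$ by~\eqref{eq:hardy}, we conclude that
\begin{equation}\label{eq:osc}
|\langle v\rangle|_3\le CsM^{-1/5}(1+X),\qquad|\langle e\rangle|_3\le C(\e^{1/2}+s)(1+X).
\end{equation}

\noindent\textbf{$\bullet$ Local energy.}
Applying $I$ to a standard cut-off function gives a function $\zeta$ with values in $[0,1]$ which equals $1$ on $B_2$, is constant on each bubble, and satisfies $|\nabla\zeta|\le C/s$. We can arrange that $\zeta$ and $\hat\zeta$ vanish outside $B_3$. Take $z:=\zeta^2v$. Since $\nabla\zeta=0$ on $D$,
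\[
[z]\le C\big([e]+s^{-1}\langle v\rangle\big),\qquad\big|a\phi^2\nabla e\cdot\nabla\bar z-a\phi^2\zeta^2|\nabla e|^2\big|\le Cs^{-1}[e]\langle v\rangle .
\]
Combining~\eqref{eq:lower}, \eqref{eq:residual} and~\eqref{eq:osc}, we find
\[
s^{-d}\int_\Omega a\phi^2\zeta^2|\nabla e|^2\le C\big(M^{-1/5}+\e^{1/2}+s\big)(1+X)^2+C(1+X).
\]
The left side and $|\langle e\rangle|_3^2$ together control $|[e]|_1^2$. Taking the supremum over $x$ gives
\[
X^2\le C\big(M^{-1/5}+\e^{1/2}+M\e\big)(1+X)^2+C(1+X).
\]
We fix $M$ large and then take $\e$ small. It follows that $X\le C$.

\medskip

\noindent\textbf{$\bullet$ Conclusion.}
Now that $M$ is fixed, $\theta$ is comparable to a constant on each ball of radius $s$. Thus~\eqref{eq:dual2} and $X\le C$ give
\[
|e_*|\le C\int_\Omega\theta\lambda^{1-d}+C\e\le C|\log\e|\int_0^1\frac{\e\,dt}{\e+t}+C\e\le C\e|\log\e|^2 .
\]
Finally, $|e-e_*|_3\le C\e$ by~\eqref{eq:osc}.
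\end{proof}

\noindent\textbf{$\bullet$ Proof of~\eqref{eq:near}.}
For $t>t_1$ the estimate follows from~\eqref{eq:far} and Lemma~\ref{lem:profile}. Let $t(x)\le t_1$, and consider on $B_3$ the function
\[
u:=U^\e-U_q(x)\phi=\phi\big(e+IU_q-U_q(x)\big).
\]
We dilate $B_3$ by the factor $1/\e$. In the new variables, $\|u\|_{L^2}\le C\e|\log\e|^2$ by Lemma~\ref{lem:local}. Since $|\delta_jb_j|\le L^2$, we have $\Delta u=O(\e^2)$ in $L^2$, both in the liquid and in the gas. Moreover, $u$ vanishes on $\Sigma$, is continuous and piecewise smooth, and satisfies
\[
\p_\nu u|_-=\delta_j\big(\p_\nu u|_++U_q(x)\,\p_\nu\phi|_+\big)\qquad\text{on }\p D_j .
\]
For a bubble meeting $B_1$, let $A_j\subset K_j$ be a thin outer collar of $\p D_j$. The Neumann estimate in $D_j$ and the Dirichlet estimate in $K_j\setminus\overline{D_j}$ give
\[
\|u\|_{H^2(D_j)}\le C\e|\log\e|^2+C\delta_j\big(\|u\|_{H^2(A_j)}+1\big),\qquad\|u\|_{H^2(A_j)}\le C\e|\log\e|^2+C\|u\|_{H^2(D_j)} .
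\]
As $\delta_j\le L\e^2$, both norms are $O(\e|\log\e|^2)$. The interior estimate and the Dirichlet estimate at $\Sigma$ give the same bound in the rest of the liquid near $x$. Since $H^2\subset L^\infty$ for $d\le3$, we obtain $|u(x)|\le C\e|\log\e|^2$. This completes the proof of Theorem~\ref{th:main}. \qed

\section{Illustrations}\label{sec:illustrations}

\subsection{Screens with one gas: proof of Theorem~\ref{th:radii}}

Here $k^2b_j=k_b^2/(\mu\e^2)$. We take the envelopes $K_j=B(x_j,2\e)$, and we build the $\chi_j$ from the sets $\Sigma\cap B(x_j,2L\e)$ as explained after (A3). Let $y_j$ be the projection of $x_j$ on $\Sigma$. None of these choices depends on the radii.

For $\mathbf s=(s_j)$ in the cube $\prod_j[s_0,1]$, set
\[
\Theta_j(\mathbf s):=\frac{k_b^2}\mu\,|B(0,1)|\,s_j^d-\e^{2-d}\frac{f_j}{\phi_j}+\e^{2-d}\frac{m_jq(y_j)}{\phi_j^2}.
\]
By~\eqref{eq:qj}, $\Theta_j=0$ if and only if $q_j=q(y_j)$. The map $\Theta$ is continuous. Indeed, radial diffeomorphisms supported in the $K_j$ turn~\eqref{eq:h} and~\eqref{eq:phi} into coercive problems on a fixed space, with coefficients continuous in $\mathbf s$.

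We have $\cp_j=\e^{d-2}c_d(s_j)$, where $c_2(s)=2\pi/\log(2/s)$ and $c_3(s)=8\pi s/(2-s)$ are increasing. The constants in Lemma~\ref{lem:bounds}(i) depend neither on $\mathbf s$ nor on $s_0$. That lemma gives $\phi_j\ge f_j/\cp_j\ge c$, so the last term of $\Theta_j$ is $O(\e)$. It also gives
\begin{align*}
\Theta_j&\ge\frac{k_b^2}\mu|B(0,1)|-c_d(1)-C\e&&\text{if }s_j=1,\\
\Theta_j&\le\frac{k_b^2}\mu|B(0,1)|s_0^d-c\,c_d(s_0)+C\e&&\text{if }s_j=s_0 .
\end{align*}
In both dimensions $c_d(1)\le6|B(0,1)|$, and $s^d/c_d(s)\to0$ as $s\to0$. Hence we can choose $s_0$, and then $\e_0$, so that $\Theta_j>0$ on the face $s_j=1$ and $\Theta_j<0$ on the face $s_j=s_0$.

Compose $\mathbf s\mapsto\mathbf s-\Theta(\mathbf s)$ with the nearest-point projection onto the cube. By Brouwer's theorem this map has a fixed point. The signs just found exclude the faces, so the fixed point is a zero of $\Theta$. This is the Poincar\'e--Miranda argument. The resulting screen satisfies (A1)--(A4) and~\eqref{eq:tuned} with a constant independent of $\e$ and of the centers, and Theorem~\ref{th:main} applies. \qed

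\subsection{Periodic screens}

Consider the screen of~\cite{AFGLZ}, with one bubble in each cell $\e\Gamma$ of a lattice $\e\mathcal R$. We use the notation $M_1$, $C^+_{D,\mathcal R}$, $\alpha_0$, $\alpha_{0,\infty}$, $\mu_M$, $g_s$ of that paper. Take $\Lambda=\ell\mathcal R$ with $\ell$ small and fixed. After a dilation close to the identity we may assume that $\ell/\e$ is an integer. Let the $\chi_j$ be the indicator functions of the cells. Then $h_0=x_d$ and, up to exponentially small errors due to the truncation at $S$,
\[
h_j=\e M_1,\qquad\phi(x)=\frac{\alpha_0(x/\e)}{\alpha_{0,\infty}},\qquad q_j=q:=\frac{|\Gamma|}{\e M_1^2C^+_{D,\mathcal R}}\Big(1-\frac{\mu_M}\mu\Big).
\]
Thus $q$ is bounded exactly in the window $\mu=\mu_M+O(\e)$, and it is then admissible for small $\ell$. For a plane wave,~\eqref{eq:far} gives the reflection coefficient
\[
R_\e=\frac{\ri k_d+q}{\ri k_d-q}+O(\e)=-1-2\ri k_d\,g_s(\mu,\e)\,\alpha_{0,\infty}+O(\e).
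\]
This is the formula of~\cite{AFGLZ} in that window, with the same order of error.

\end{document}
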